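\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\allowdisplaybreaks

\title{\bf A Short Proof of the Wasserstein Asymptotics for Empirical Measures of Dirichlet Diffusion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_t$ be the empirical measure of the diffusion with generator $L=\Delta+\nabla V$ on a compact connected $d$-dimensional Riemannian manifold, let $\tau$ be the hitting time of the boundary, and let $\mu_0$ be the quasi-ergodic distribution. We give a short proof of F.-Y. Wang's theorem on the decay of $\E[\W_2(\mu_t,\mu_0)^2\,|\,T<\tau]$. The proof also removes the convexity assumption from the exact limit: for any smooth boundary,
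$$\lim_{t\to\infty}t\,\E\big[\W_2(\mu_t,\mu_0)^2\,\big|\,T<\tau\big]=\sum_{m=1}^\infty\frac2{(\lambda_m-\lambda_0)^2}$$
uniformly in $T\ge t$ and in the initial distribution, where $\lambda_m$ are the Dirichlet eigenvalues of $-L$. The series converges exactly when $d\le3$. The expectation is of order $t^{-1}\log t$ for $d=4$ and of order $t^{-2/(d-2)}$ for $d\ge5$. The argument rests on two deterministic inequalities comparing $\W_2$ with a truncated $H^{-1}$ norm. It uses no stochastic calculus, curvature bound or gradient estimate for the semigroup.
\end{abstract}

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold of dimension $d$, with smooth boundary $\partial M\neq\emptyset$, interior $M^\circ$, distance $\rho$ and diameter $D$. Fix $V\in C^2(M)$, normalized so that $\mu(\dd x)=\e^{V(x)}\dd x$ has mass one. For the diffusion $X_t$ with generator $L=\Delta+\nabla V$, put
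$$\tau=\inf\{t\ge0:X_t\in\partial M\},\qquad \mu_t=\frac1t\int_0^t\delta_{X_s}\dd s\quad(0<t<\tau).$$
We write $\mathscr P$ for the probability measures on $M$, and $\PP^\nu,\E^\nu$ for probability and expectation when $X_0$ has law $\nu$. Survival has positive probability exactly when $\nu$ belongs to $\mathscr P_0=\{\nu\in\mathscr P:\nu(M^\circ)>0\}$.

Let $\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $-L$, with eigenfunctions $\phi_m$ orthonormal in $L^2(\mu)$ and $\phi_0\ge0$. Given survival, $\mu_t$ approaches $\mu_0=\phi_0^2\mu$. We measure the error by
$$\W_p(\eta_1,\eta_2)=\inf_\pi\Big(\int_{M\times M}\rho^p\,\dd\pi\Big)^{1/p},\qquad p=1,2,$$
where $\pi$ runs over the couplings of $\eta_1,\eta_2\in\mathscr P$.

The PDE method of Ambrosio, Stra and Trevisan \cite{AST} was adapted to empirical measures of diffusions without killing by Wang and Zhu \cite{WZ}, and to the present problem by Wang \cite[Theorem 1.1]{W}. Wang proved the theorem below for each fixed $\nu$, with two differences: in (1) the lower limit loses a constant factor unless $\partial M$ is convex, and (2) contains only the upper bound. The lower bound for $d=4$ goes back to \cite{W23}. The method was developed in an abstract framework in \cite{W23,WWZ}. There the sharp constant still depends on gradient estimates and on a $\W_2$-contraction estimate for the semigroup, and the survey \cite{W24} records the exact limit for convex boundaries only. The different quantity $\W_2(\E^\nu[\mu_t|t<\tau],\mu_0)$ is studied in \cite{W21,WW}.

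\begin{thm}\label{T}
\begin{enumerate}
\item[$(1)$] Uniformly in $T\ge t$ and $\nu\in\mathscr P_0$,
$$\lim_{t\to\infty}t\,\E^\nu\big[\W_2(\mu_t,\mu_0)^2\big|T<\tau\big]=S:=\sum_{m=1}^\infty\frac2{(\lambda_m-\lambda_0)^2}\in(0,\infty].$$
Moreover, $S<\infty$ if and only if $d\le3$.
\item[$(2)$] If $d=4$, there is $c>1$ such that for all $T\ge t\ge2$ and $\nu\in\mathscr P_0$,
$$c^{-1}t^{-1}\log t\le\E^\nu\big[\W_2(\mu_t,\mu_0)^2\big|T<\tau\big]\le c\,t^{-1}\log t.$$
\item[$(3)$] If $d\ge5$, there is $c>1$ such that for all $T\ge t\ge2$ and $\nu\in\mathscr P_0$,
$$c^{-1}t^{-\frac2{d-2}}\le\E^\nu\big[\W_1(\mu_t,\mu_0)^2\big|T<\tau\big]\le\E^\nu\big[\W_2(\mu_t,\mu_0)^2\big|T<\tau\big]\le c\,t^{-\frac2{d-2}}.$$
\end{enumerate}
\end{thm}

Let $X^0$ be the ground state transform of $X$, that is, the diffusion in $M^\circ$ with generator $L+2\nabla\log\phi_0$. As $T\to\infty$, the law of $(X_s)_{s\le t}$ under $\PP^x(\cdot|T<\tau)$ converges in total variation to that of $(X_s^0)_{s\le t}$ started at $x$; this is a standard consequence of \eqref{IU} below. Theorem \ref{T} is uniform in $x\in M^\circ$, so we may pass to the limit and integrate in $x$.

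\begin{cor}
Assertions $(1)$--$(3)$ hold, with unconditional expectations, for the empirical measure of $X^0$ with any initial distribution on $M^\circ$.
\end{cor}

In \cite{W}, the sharp upper bound requires the whole density of a smoothed version of $\mu_t$ to be close to $1$, together with $L^p$ gradient estimates for $p>2$. These rest on a Bismut formula for $X^0$. The lower bound is proved for the smoothed measure and is carried back to $\mu_t$ by a coupling, which is where convexity enters. We replace these steps by three observations.
\begin{itemize}
\item Once both ends of the time interval are removed, the conditioned path has a bounded density with respect to the stationary version of $X^0$. For that process, the moments we need take a few lines.
\item Only the first few eigenmodes of $\mu_t$ need to be transported with the sharp constant. The others have small $H^{-1}$ norm, so a crude constant is enough for them.
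\item The lower bound follows by testing $\mu_t$ itself against a combination of the first few eigenfunctions. No smoothing has to be undone.
\end{itemize}

Several ingredients are borrowed. Lemma \ref{LP} is the comparison of Peyre \cite{P} and Ledoux \cite{L}, and we include Ledoux's proof. The expansion along an optimal coupling in Lemma \ref{LL} is the linearization argument of Otto and Villani \cite{OV}. Lemmas \ref{LU} and \ref{LL} together are a quantitative version of the differentiability of $\W_2$ with respect to the $H^{-1}$ norm, which Goldfeld, Kato, Nietert and Rioux \cite{GKNR} used for Gaussian-smoothed samples in $\mathbb R^d$. Smoothing by the semigroup, removal of an initial time interval and the time discretization in Section 4 follow \cite{AST,WZ,W}. The test function used with that discretization goes back to Dudley \cite{Du}.

Section 2 compares the conditioned process with the stationary one and computes the moments. The upper and lower bounds are Propositions \ref{PU} and \ref{PL}, in Sections 3 and 4. Together they give Theorem \ref{T}.

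\section{Some preparations}

Constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $M$ and $V$. Every $o(\cdot)$ refers to $t\to\infty$ and is uniform in $T\ge t$ and $\nu\in\mathscr P_0$. We abbreviate
$$\E_T=\E^\nu[\,\cdot\,|T<\tau],\quad\|\xi\|_p=(\E_T|\xi|^p)^{1/p},\quad\theta_m=\lambda_m-\lambda_0,\quad u_m=\phi_m/\phi_0.$$

We take the following classical facts on the Dirichlet problem for granted; see \cite{C,Da} and \cite[Chapters 3 and 6]{GT}. The $\phi_m$ form a basis of $L^2(\mu)$, $\lambda_0>0$, and the transition density $p_s^D$ of the killed process with respect to $\mu$ and the eigenvalues satisfy
\begin{equation}\label{Weyl}
p_s^D(x,y)=\sum_{m\ge0}\e^{-\lambda_ms}\phi_m(x)\phi_m(y)\lesssim s^{-d/2},\qquad\theta_m\asymp m^{2/d}\quad(m\ge1).
\end{equation}
In particular, $S<\infty$ if and only if $d\le3$. The function $\phi_0$ is positive in $M^\circ$ and has positive inward normal derivative on $\partial M$ (Hopf's lemma). Finally, $\phi_m\in C^{2,1/2}(M)$, and the Schauder estimate $\|f\|_{C^{2,1/2}}\lesssim\|Lf\|_{C^{0,1/2}}+\|f\|_\infty$ holds for $f\in C^{2,1/2}(M)$ vanishing on $\partial M$.

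These facts imply that $u_m$ extends to $M$, with
\begin{equation}\label{poly}
\|u_m\|_{C^{1,1/2}}\lesssim m^{9/2},\qquad m\ge1.
\end{equation}
Any polynomial bound would serve. To check this one, take $s=1/\lambda_m$ and $x=y$ in \eqref{Weyl} to get $\|\phi_m\|_\infty\lesssim\lambda_m^{d/4}$. The Schauder estimate and the interpolation inequality $\|f\|_{C^1}^2\lesssim\|f\|_\infty\|f\|_{C^2}$ then give $\|\phi_m\|_{C^{2,1/2}}\lesssim\lambda_m^2\|\phi_m\|_\infty\lesssim m^{9/2}$. This proves \eqref{poly} away from $\partial M$. In collar coordinates $(r,z)\in[0,r_0]\times\partial M$,
$$u_m(r,z)=\frac{\int_0^1(\partial_r\phi_m)(sr,z)\,\dd s}{\int_0^1(\partial_r\phi_0)(sr,z)\,\dd s}.$$
The denominator is a fixed positive $C^{1,1/2}$ function on this compact set, so \eqref{poly} holds there too. We scale the $C^{1,1/2}$ norm once and for all so that
\begin{equation}\label{norm}
\|f\|_\infty\le\|f\|_{C^{1,1/2}},\qquad|\nabla f|(y)\le|\nabla f|(x)+\|f\|_{C^{1,1/2}}\,\rho(x,y)^{1/2}.
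\end{equation}

The $u_m$ form an orthonormal basis of $L^2(\mu_0)$, with $u_0=1$. The $C^1$ vector field $\phi_0^2\nabla u_m=\phi_0\nabla\phi_m-\phi_m\nabla\phi_0$ vanishes on $\partial M$. Integration by parts therefore gives $\mu_0(\langle\nabla f,\nabla u_m\rangle)=\theta_m\mu_0(fu_m)$ for Lipschitz $f$. Hence the fields $\theta_m^{-1/2}\nabla u_m$, $m\ge1$, are orthonormal in $L^2(\mu_0)$, and Bessel's inequality reads
\begin{equation}\label{Bessel}
\sum_{m\ge1}\theta_m\,\mu_0(fu_m)^2\le\mu_0(|\nabla f|^2),\qquad f\text{ Lipschitz}.
\end{equation}

The transition density of $X^0$ with respect to $\mu_0$ is the symmetric kernel
$$p_s^0(x,y)=\frac{\e^{\lambda_0s}p_s^D(x,y)}{\phi_0(x)\phi_0(y)}=1+\sum_{m\ge1}\e^{-\theta_ms}u_m(x)u_m(y).$$
From \eqref{Weyl} and \eqref{poly} we recover intrinsic ultracontractivity \cite{DS}: for $a>0$,
\begin{equation}\label{IU}
\sup_{s\ge a}\|p_s^0-1\|_\infty\le\omega(a):=\sum_{m\ge1}\e^{-\theta_ma}\|u_m\|_\infty^2<\infty,\qquad\lim_{a\to\infty}\omega(a)=0.
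\end{equation}
Let $Y$ be the process $X^0$ started from $\mu_0$, and let $\bE$ be its expectation. Then $Y$ is stationary and reversible. By the definition of $p^0_s$, for measurable $F\ge0$ on $C([0,\ell];M)$,
\begin{equation}\label{Doob}
\bE F(Y_{[0,\ell]})=\e^{\lambda_0\ell}\,\E^\mu\big[\phi_0(X_0)F(X_{[0,\ell]})\phi_0(X_\ell)1_{\{\ell<\tau\}}\big].
\end{equation}
Here and below, $X_{[a,a+\ell]}$ denotes the path $(X_{a+s})_{0\le s\le\ell}$.

\begin{lem}\label{LC}
There is a function $\kappa:(0,\infty)\to[0,\infty)$, with $\kappa(a)\to0$ as $a\to\infty$, such that
$$(1-\kappa(a))\,\bE F(Y_{[0,\ell]})\le\E_TF(X_{[a,a+\ell]})\le(1+\kappa(a))\,\bE F(Y_{[0,\ell]})$$
for all $a,\ell>0$, $T\ge\ell+2a$, $\nu\in\mathscr P_0$ and bounded measurable $F\ge0$.
\end{lem}

\begin{proof}
Put $b=T-\ell-a\ge a$ and
$$h(y)=\frac{\nu(\phi_0\,p_a^0(\cdot,y))}{\nu(\phi_0)},\qquad g(y)=\frac{\mu(\phi_0\,p_b^0(\cdot,y))}{\mu(\phi_0)}.$$
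The Markov property at times $a$ and $a+\ell$, combined with \eqref{Doob}, gives
$$\E^\nu\big[F(X_{[a,a+\ell]})1_{\{T<\tau\}}\big]=\e^{-\lambda_0T}\nu(\phi_0)\mu(\phi_0)\,\bE\big[h(Y_0)F(Y_{[0,\ell]})g(Y_\ell)\big].$$
So the conditional law of $X_{[a,a+\ell]}$ has density $R=h(Y_0)g(Y_\ell)/\bE[h(Y_0)g(Y_\ell)]$ with respect to the law of $Y_{[0,\ell]}$. By \eqref{IU}, $|h-1|\le\omega(a)$ and $|g-1|\le\omega(a)$. Thus $R\to1$ as $a\to\infty$, uniformly in all other variables. Moreover, $h\ge0$ and $\mu_0(h)=1$, while $\phi_0\ge\phi_0^2/\|\phi_0\|_\infty$ gives $g\ge\|\phi_0\|_\infty^{-2}$. Hence $0\le R\le(1+\omega(a))^2\|\phi_0\|_\infty^2$ for every $a>0$.
\end{proof}

\begin{lem}\label{LM}
For $m\ge1$ and $\ell>0$, let $\psi_m=\frac1\ell\int_0^\ell u_m(Y_s)\dd s$. Then
\begin{equation}\label{mom}
\bE\psi_m^2=\frac2{\theta_m\ell}\Big(1-\frac{1-\e^{-\theta_m\ell}}{\theta_m\ell}\Big),\qquad\bE\psi_m^4\le\frac{12\|u_m\|_\infty^4}{(\theta_m\ell)^2}.
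\end{equation}
Moreover,
\begin{equation}\label{disp}
\bE\,\rho(Y_0,Y_r)^2\lesssim r,\qquad r>0.
\end{equation}
\end{lem}

\begin{proof}
The identity follows by integrating $\bE[u_m(Y_s)u_m(Y_{s'})]=\e^{-\theta_m|s-s'|}$. For $s_1<s_2<s_3<s_4$, the symmetry of $p^0$ lets us integrate out both $Y_{s_1}$ and $Y_{s_4}$:
$$\bE\prod_{i=1}^4u_m(Y_{s_i})=\e^{-\theta_m(s_2-s_1)}\e^{-\theta_m(s_4-s_3)}\,\bE\big[u_m(Y_{s_2})^2u_m(Y_{s_3})^2\big].$$
The integral of this over $0<s_1<\dots<s_4<\ell$ is at most $\|u_m\|_\infty^4\ell^2/(2\theta_m^2)$. Multiplying by $24\ell^{-4}$ gives the fourth moment bound.

For Lipschitz $f$, \eqref{Bessel} yields
$$\bE|f(Y_r)-f(Y_0)|^2=2\sum_{m\ge1}(1-\e^{-\theta_mr})\mu_0(fu_m)^2\le2r\mu_0(|\nabla f|^2).$$
Apply this to the coordinates of a smooth embedding $\Phi:M\to\mathbb R^k$. By compactness $\rho(x,y)\lesssim|\Phi(x)-\Phi(y)|$, and \eqref{disp} follows.
\end{proof}

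For $\eta\in\mathscr P$ and an integer $N\ge0$, we split the $H^{-1}(\mu_0)$ norm of $\eta-\mu_0$ into
$$A_N(\eta)=\Big(\sum_{m=1}^N\frac{\eta(u_m)^2}{\theta_m}\Big)^{1/2},\qquad B_N(\eta)=\Big(\sum_{m>N}\frac{\eta(u_m)^2}{\theta_m}\Big)^{1/2}.$$
We also set
$$S_N=\sum_{m=1}^N\frac2{\theta_m^2},\qquad K_N=\Big(\sum_{m=1}^N(\theta_m+\theta_m^{-1})\|u_m\|_{C^{1,1/2}}^2\Big)^{1/2}.$$
By \eqref{Weyl} and \eqref{poly}, $K_N\lesssim N^6$. We will cut at
\begin{equation}\label{Nt}
N_t=\lfloor t^{1/120}\rfloor,\qquad\text{so that}\quad K_{N_t}\lesssim t^{1/20}.
\end{equation}

To use Lemma \ref{LC} with $\ell=t-2a$, define the trimmed empirical measure
$$\bar\mu_{t,a}=\frac1{t-2a}\int_a^{t-a}\delta_{X_s}\dd s,\qquad0<a<t/2.$$
We have $\mu_t=(1-\frac{2a}t)\bar\mu_{t,a}+\frac{2a}t\eta$ for some $\eta\in\mathscr P$. Consequently,
\begin{equation}\label{trim}
\W_2(\mu_t,\bar\mu_{t,a})^2\le\frac{2aD^2}t,\qquad|A_N(\mu_t)-A_N(\bar\mu_{t,a})|\le\frac{4aK_N}t.
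\end{equation}

\begin{lem}\label{LA}
Let $N=N_t$. As $t\to\infty$,
$$\sqrt t\,\|A_N(\mu_t)\|_2=(1+o(1))\sqrt{S_N},\qquad\|A_N(\mu_t)\|_4\lesssim t^{-9/20}.$$
\end{lem}

\begin{proof}
Take $a=t^{1/4}$. By \eqref{Nt} and \eqref{trim}, replacing $\mu_t$ by $\bar\mu_{t,a}$ changes $A_N$ by $o(t^{-1/2})$. Since $S_N\ge S_1>0$, it is enough to treat $\bar\mu_{t,a}$. As $\kappa(a)\to0$, Lemma \ref{LC} and \eqref{mom} give $t\,\E_T[\bar\mu_{t,a}(u_m)^2]=(1+o(1))\,2/\theta_m$ uniformly in $m\ge1$. Dividing by $\theta_m$ and summing proves the first claim. The second follows from Minkowski's inequality, Lemma \ref{LC} and \eqref{mom}:
\[
\|A_N(\bar\mu_{t,a})\|_4^2\le\sum_{m=1}^N\frac{\|\bar\mu_{t,a}(u_m)\|_4^2}{\theta_m}\lesssim\frac1t\sum_{m=1}^N\frac{\|u_m\|_\infty^2}{\theta_m^2}\lesssim\frac{K_N^2}t\lesssim t^{-9/10}.\qedhere
\]
\end{proof}

\section{Upper bound estimates}

\begin{prp}\label{PU}
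The following hold uniformly in $T\ge t\ge2$ and $\nu\in\mathscr P_0$.
\begin{enumerate}
\item[$(1)$] If $d\le3$, then $t\,\E_T[\W_2(\mu_t,\mu_0)^2]\le S+o(1)$.
\item[$(2)$] If $d=4$, then $\E_T[\W_2(\mu_t,\mu_0)^2]\lesssim t^{-1}\log t$.
\item[$(3)$] If $d\ge5$, then $\E_T[\W_2(\mu_t,\mu_0)^2]\lesssim t^{-2/(d-2)}$.
\end{enumerate}
\end{prp}

We start from the known comparison of $\W_2$ with the $H^{-1}$ norm \cite{P,L}. The proof is included to show that neither the boundary nor the vanishing of $\phi_0$ affects it.

\begin{lem}\label{LP}
Let $f_0,f_1\in L^2(\mu_0)$ be probability densities, with $f_0\ge c$ for a constant $c>0$. Put $H^2=\sum_{m\ge1}\theta_m^{-1}\mu_0((f_1-f_0)u_m)^2$. Then
$$\W_2(f_0\mu_0,f_1\mu_0)\le2c^{-1/2}H.$$
If also $f_1\ge c$, the factor $2$ can be dropped.
\end{lem}

\begin{proof}
For Lipschitz $v$, let $v_s(x)=\min_y\{v(y)+\rho(x,y)^2/(2s)\}$. Kantorovich duality \cite[Theorem 5.10]{V} states that
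$$\tfrac12\W_2(f_0\mu_0,f_1\mu_0)^2=\sup_v\{\mu_0(f_1v_1)-\mu_0(f_0v)\}.$$
The function $v_s(x)$ is locally Lipschitz on $(0,\infty)\times M$, and $v_s\to v$ uniformly as $s\downarrow0$. The triangle inequality gives $v_{s+h}(x')\le v_s(x)+\rho(x,x')^2/(2h)$. At an interior point $(s,x)$ of differentiability, take $x'=\exp_x(h\nabla v_s(x))$ and let $h\downarrow0$. This shows that $\partial_sv_s\le-\frac12|\nabla v_s|^2$ almost everywhere.

Let $\gamma$ be a smooth increasing map of $[0,1]$ onto itself. Suppose that $f_s:=(1-\gamma(s))f_0+\gamma(s)f_1$ is bounded below by a number $w(s)>0$ for $0<s<1$. By \eqref{Bessel} and the Cauchy--Schwarz inequality, $\mu_0((f_1-f_0)v_s)\le H\mu_0(|\nabla v_s|^2)^{1/2}$. So for almost every $s$,
$$\frac{\dd}{\dd s}\mu_0(f_sv_s)\le\gamma'(s)H\mu_0(|\nabla v_s|^2)^{1/2}-\frac{w(s)}2\mu_0(|\nabla v_s|^2)\le\frac{\gamma'(s)^2}{2w(s)}H^2.$$
Integrate over $(0,1)$. The choice $\gamma(s)=1-(1-s)^2$, $w(s)=c(1-s)^2$ proves the first claim. If $f_1\ge c$, choose $\gamma(s)=s$ and $w(s)=c$.
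\end{proof}

The next lemma applies the sharp form of this comparison to the low modes and the crude form to the rest.

\begin{lem}\label{LU}
If $\eta=f\mu_0\in\mathscr P$ with $f\in L^2(\mu_0)$, then for every $N\ge0$,
$$\W_2(\eta,\mu_0)\le A_N(\eta)+2K_NA_N(\eta)^2+3B_N(\eta).$$
\end{lem}

\begin{proof}
Write $A=A_N(\eta)$, $B=B_N(\eta)$ and $\varepsilon=K_NA$. If $\varepsilon>\frac12$, Lemma \ref{LP} with $f_0=1$ gives
$$\W_2(\eta,\mu_0)\le2A+2B\le A+2\varepsilon A+2B.$$
If $\varepsilon\le\frac12$, let $g=1+\sum_{m=1}^N\eta(u_m)u_m$. By the Cauchy--Schwarz inequality, $\|g-1\|_\infty\le\varepsilon$, so $g$ is a probability density with $g\ge1-\varepsilon$. Apply the second part of Lemma \ref{LP} to the pair $(g,1)$ and the first part to $(g,f)$:
\[
\W_2(\eta,\mu_0)\le\W_2(g\mu_0,\mu_0)+\W_2(g\mu_0,\eta)\le\frac{A+2B}{\sqrt{1-\varepsilon}}\le(1+\varepsilon)A+3B.\qedhere
\]
\end{proof}

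\begin{proof}[Proof of Proposition \ref{PU}]
Let $a\in(0,\frac12]$ and $r>0$, and note that $t-2a\ge t/2$. Let $\eta$ be the second marginal of $\bar\mu_{t,a}(\dd x)\,p_r^0(x,y)\mu_0(\dd y)$. It has a bounded density with respect to $\mu_0$, and $\eta(u_m)=\e^{-\theta_mr}\bar\mu_{t,a}(u_m)$. In particular, $A_N(\eta)\le A_N(\bar\mu_{t,a})$. Using the coupling that defines $\eta$, and Lemmas \ref{LC} and \ref{LM}, we obtain
\begin{align*}
\E_T[\W_2(\bar\mu_{t,a},\eta)^2]&\le(1+\kappa(a))\,\bE\rho(Y_0,Y_r)^2\lesssim(1+\kappa(a))\,r,\\
\E_T[B_N(\eta)^2]&\le(1+\kappa(a))\,\frac4t\sum_{m>N}\frac{\e^{-2\theta_mr}}{\theta_m^2}.
\end{align*}
Together with \eqref{trim}, Lemma \ref{LU} and the triangle inequality, this gives
\begin{equation}\label{main}
\begin{split}
\|\W_2(\mu_t,\mu_0)\|_2\le{}&\|A_N(\bar\mu_{t,a})\|_2+2K_N\|A_N(\bar\mu_{t,a})\|_4^2\\
&+D\sqrt{\frac{2a}t}+C(a)\Big(r+\frac1t\sum_{m>N}\frac{\e^{-2\theta_mr}}{\theta_m^2}\Big)^{1/2},
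\end{split}
\end{equation}
where $C(a)$ depends only on $a$, $M$ and $V$.

(a) Let $d\le3$. Fix $a$, and take $N=N_t$ and $r=t^{-2}$. By Lemma \ref{LA}, \eqref{Nt} and \eqref{trim}, the first term on the right of \eqref{main} is $(\sqrt S+o(1))t^{-1/2}$ and the second is $O(t^{-17/20})$. The last term is $o(t^{-1/2})$, because $S<\infty$ and $N_t\to\infty$. Therefore
$$\limsup_{t\to\infty}\ \sup_{T\ge t,\ \nu\in\mathscr P_0}\sqrt t\,\|\W_2(\mu_t,\mu_0)\|_2\le\sqrt S+D\sqrt{2a}.$$
Letting $a\downarrow0$ proves (1).

(b) Let $d\ge4$. Take $a=\frac12$, $N=0$ and $r=t^{-2/(d-2)}\in[t^{-1},1)$. The first two terms on the right of \eqref{main} vanish. By \eqref{Weyl}, for some $c>0$,
$$\sum_{m\ge1}\frac{\e^{-2\theta_mr}}{\theta_m^2}\lesssim1+\int_1^\infty s^{-4/d}\e^{-crs^{2/d}}\dd s\lesssim\begin{cases}\log(2/r),&d=4,\\ r^{-(d-4)/2},&d\ge5.\end{cases}$$
For $d=4$ we have $r=t^{-1}$, and for $d\ge5$ we have $t^{-1}r^{-(d-4)/2}=r$. This proves (2) and (3).
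\end{proof}

\section{Lower bound estimates}

\begin{prp}\label{PL}
The following hold uniformly in $T\ge t\ge2$ and $\nu\in\mathscr P_0$.
\begin{enumerate}
\item[$(1)$] In every dimension, $t\,\E_T[\W_2(\mu_t,\mu_0)^2]\ge(1-o(1))S_{N_t}$.
\item[$(2)$] If $d\ge4$, then $\E_T[\W_1(\mu_t,\mu_0)]\gtrsim t^{-1/(d-2)}$.
\end{enumerate}
\end{prp}

The counterpart of Lemma \ref{LU} holds for all probability measures, so it applies directly to $\mu_t$.

\begin{lem}\label{LL}
For every $\eta\in\mathscr P$ and $N\ge1$,
$$\W_2(\eta,\mu_0)\ge A_N(\eta)-K_NA_N(\eta)^{3/2}.$$
\end{lem}

\begin{proof}
Write $A=A_N(\eta)$ and $W=\W_2(\eta,\mu_0)$. We may assume that $W<A$. The function $f=A^{-1}\sum_{m=1}^N\theta_m^{-1}\eta(u_m)u_m$ satisfies
$$\eta(f)-\mu_0(f)=A,\qquad\mu_0(|\nabla f|^2)=1,\qquad\|f\|_{C^{1,1/2}}\le K_N.$$
By \eqref{norm}, $|\nabla f|\le|\nabla f|(x)+K_Nl^{1/2}$ along any curve in $M$ of length $l$ from $x$ to $y$. Integrating along such curves and letting $l\downarrow\rho(x,y)$, we get
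$$f(y)-f(x)\le|\nabla f|(x)\,\rho(x,y)+K_N\rho(x,y)^{3/2}.$$
Now integrate against an optimal coupling in which $x$ has law $\mu_0$ and $y$ has law $\eta$. H\"older's inequality gives $A\le W+K_NW^{3/2}\le W+K_NA^{3/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PL}]
(a) Let $N=N_t$. By Lemmas \ref{LL} and \ref{LA} and by \eqref{Nt},
\begin{align*}
\sqrt t\,\|\W_2(\mu_t,\mu_0)\|_2&\ge\sqrt t\,\|A_N(\mu_t)\|_2-\sqrt t\,K_N\|A_N(\mu_t)\|_4^{3/2}\\
&\ge(1-o(1))\sqrt{S_N}-O(t^{-1/8}).
\end{align*}
Since $S_N\ge S_1>0$, this proves (1).

(b) Choose $c_0$ such that every ball of radius $r>0$ has $\mu_0$-measure at most $c_0r^d$. For an integer $n\ge1$, put $\varepsilon=(4c_0n)^{-1/d}$ and $t_i=\frac12+\frac{i(t-1)}n$ for $0\le i\le n$. Consider the random $1$-Lipschitz function
$$f(x)=\varepsilon\wedge\min_{0\le i<n}\rho(x,X_{t_i}).$$
It equals $\varepsilon$ outside $n$ balls of total $\mu_0$-measure at most $\frac14$, so $\mu_0(f)\ge\frac34\varepsilon$. On the other hand,
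$$\mu_t(f)\le\frac\varepsilon t+\frac1t\sum_{i=0}^{n-1}\int_{t_i}^{t_{i+1}}\rho(X_s,X_{t_i})\,\dd s.$$
Since $t\ge2$, Lemma \ref{LC} with $a=\frac12$ and \eqref{disp} give a constant $c_1$, depending only on $M$ and $V$, such that
$$\E_T[\W_1(\mu_t,\mu_0)]\ge\E_T[\mu_0(f)-\mu_t(f)]\ge\frac\varepsilon4-c_1\sqrt{t/n}.$$
Take $n=\lceil\beta t^{d/(d-2)}\rceil$ with $\beta\ge1$. Then $\sqrt{t/n}\le\beta^{-(d-2)/(2d)}n^{-1/d}$. For a large enough constant $\beta$, the right-hand side above is at least $\varepsilon/8\gtrsim t^{-1/(d-2)}$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
The upper bounds are Proposition \ref{PU}; in (1) there is nothing to prove when $S=\infty$. Since $S_{N_t}\uparrow S$, Proposition \ref{PL}(1) gives the lower bound in (1). For $d=4$, \eqref{Weyl} shows that $S_{N_t}\asymp\log t$ for $t\ge2$. The lower bound in (2) thus follows from Proposition \ref{PL}(1) for large $t$, and from Proposition \ref{PL}(2) for the remaining bounded range of $t$. Finally, Proposition \ref{PL}(2), Jensen's inequality and $\W_1\le\W_2$ give the first two inequalities in (3).
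\end{proof}

\end{document}
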